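\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\As}{\mathbb{A}_{*}^{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{A short proof of non-cancellation for the one-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dubouloz provides, in each dimension $d\geq2$, two non-isomorphic smooth factorial affine varieties of Kodaira dimension $d-1$ whose products with the punctured affine line are isomorphic. We give a short proof which treats all dimensions at once. The two varieties are open subsets of $\A^{d}$ and, at the same time, five-sheeted covers of a torus. They are told apart by a determinant modulo $5$.
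\end{abstract}

\maketitle

A cancellation problem asks whether a variety can be recovered from its product with a fixed factor. When this factor is the affine line, the answer is positive for smooth varieties of non-negative logarithmic Kodaira dimension, by a theorem of S. Iitaka and T. Fujita \cite{IF}, and negative in general, by an example of W. Danielewski \cite{Dan}. For the punctured line $\As=\mathrm{Spec}(\C[s^{\pm1}])$, the question goes back at least to K. Yoshida \cite{Yo}, who answered it positively for affine curves (see also G. Freudenburg \cite{Fr}). The answer is again positive for smooth varieties of log-general type \cite{IF}. A. Dubouloz \cite{Du} showed that this last result fails when the Kodaira dimension drops by one, even among factorial varieties:

\begin{thm*}[Dubouloz]
For each $d\geq2$, one can find smooth factorial $\As$-uniruled complex affine varieties $X$ and $Y$, both of dimension $d$ and of logarithmic Kodaira dimension $d-1$, such that $X\times\As\simeq Y\times\As$ and $X\not\simeq Y$.
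\end{thm*}

The original proof consists of two constructions. For $d\geq3$, it uses $\mathbb{G}_{m}$-bundles over complements of projective hypersurfaces. These are distinguished by means of a strong cancellation theorem for torus bundles and a description of the automorphisms of the base. For $d=2$, it uses bundles over an orbifold curve, distinguished by resolving two pencils and comparing boundary divisors. Later, A. Dubouloz and P.-M. Poloni \cite{DP} found explicit isomorphisms between the $\As$-cylinders of varieties of the form $\{t^{\ell}f=1\}$, where $f$ is a semi-invariant of a $\mathbb{G}_{m}$-action. Among other applications, they recovered the surfaces of \cite{Du} as $\{t^{\ell}(x^{2}+y^{5})=1\}$, $\ell=1,3$. To distinguish them, they use invertible functions to pass to curves over $\C(t)$, complete these to curves of genus two, and compare the branch loci of their canonical double covers \cite[Propositions 8 and 10]{DP}.

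In this article, we prove the Theorem for every $d\geq2$ with the single pair
\[
X_{1}=\{x^{5}=t_{1}+t_{2}+\cdots+t_{d}\},\qquad X_{2}=\{x^{5}=t_{1}^{2}+t_{2}+\cdots+t_{d}\},
\]
where $x\in\C$ and $t_{1},\ldots,t_{d}\in\C^{*}$. These varieties belong to the general class considered in \cite{DP}, and our isomorphism of cylinders is an instance of the monomial substitution of \cite[Proposition 2]{DP}. The idea of looking at units and branch loci also appears there. The underlying arithmetic, namely that $2$ is invertible but different from $\pm1$ modulo $5$, is familiar from non-cancellation of the infinite cyclic group (see e.g. \cite{Ba}).

Our contribution is the choice of examples with $d$ independent units, and the proof of non-isomorphy which this choice permits. The units alone define a branched cover of a torus, so that every isomorphism has to be monomial, and it only remains to compute a determinant. This step needs no completion, no theory of curves and no cancellation theorem. The only results we quote are two standard properties of the Kodaira dimension, and they serve only to compute its value.

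The first section describes $X_{1}$ and $X_{2}$, and the second completes the proof of the Theorem. The last one records what the same argument gives for covers of arbitrary degree.

\section{Two cyclic covers of a torus}

\subsection{Recollection on Kodaira dimension}

We work over $\C$. An affine variety is \emph{factorial} if its coordinate ring is a unique factorization domain. A variety is \emph{$\As$-uniruled} if it is the target of a dominant generically finite morphism from some product $Z\times\As$. The \emph{(logarithmic) Kodaira dimension} $\kappa(V)$ of a smooth variety $V$ is the Iitaka dimension of $K_{\overline{V}}+B$, where $\overline{V}$ is any smooth completion of $V$ whose boundary $B$ is a simple normal crossing divisor. Thus $\kappa(\As)=0$, and $\kappa(V)=\dim V$ when $K_{\overline{V}}+B$ is ample. We use the following two facts about smooth varieties \cite[Chapter 11]{Ii}:
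\begin{enumerate}
\item[(K1)] $\kappa(V\times W)=\kappa(V)+\kappa(W)$;
\item[(K2)] $\kappa(V)=\kappa(W)$ if there is a finite \'etale surjective morphism $V\rightarrow W$.
\end{enumerate}

\subsection{The varieties and their invertible functions}

Fix $d\geq2$ and let $\T^{d}=\mathrm{Spec}(\C[t_{1}^{\pm1},\ldots,t_{d}^{\pm1}])$. For $k=1,2$, let $X_{k}\subset\A^{1}\times\T^{d}$ be the hypersurface defined by
\[
F_{k}=x^{5}-(t_{1}^{k}+t_{2}+\cdots+t_{d}).
\]
By a \emph{monomial} we mean a function $ct_{1}^{a_{1}}\cdots t_{d}^{a_{d}}$ with $c\in\C^{*}$, and we call $(a_{1},\ldots,a_{d})\in\Z^{d}$ its \emph{exponent}. The projection $\pi_{k}:X_{k}\rightarrow\T^{d}$ is surjective, so monomials with distinct exponents are linearly independent on $X_{k}$.

\begin{lem}\label{lem:units}
The functions $x,t_{1},\ldots,t_{d-1}$ identify $X_{k}$ with a principal open subset of $\A^{d}$. In particular, $X_{k}$ is a smooth factorial affine variety of dimension $d$. Its invertible functions are exactly the monomials.
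\end{lem}

\begin{proof}
The equation of $X_{k}$ reads $t_{d}=g$, where $g=x^{5}-t_{1}^{k}-\sum_{1<i<d}t_{i}$. Hence $\mathcal{O}(X_{k})$ is obtained from the polynomial ring $\C[x,t_{1},\ldots,t_{d-1}]$ by inverting $t_{1},\ldots,t_{d-1}$ and $g$. The polynomial $g$ is irreducible, because $-g$ is monic of degree $k\leq2$ in $t_{1}$ and $x^{5}-\sum_{1<i<d}t_{i}$ is not a square. By unique factorization, the units of $\mathcal{O}(X_{k})$ are the products of a nonzero constant and of integer powers of $t_{1},\ldots,t_{d-1},g$.
\end{proof}

\begin{lem}\label{lem:kodaira}
The variety $X_{k}$ is $\As$-uniruled and $\kappa(X_{k})=d-1$.
\end{lem}

\begin{proof}
The self-map
\[
\rho:(x,t_{1},t_{2},\ldots,t_{d})\mapsto\bigl(t_{1}^{k}x,\;t_{1}^{5},\;(t_{1}^{k}t_{2})^{5},\ldots,(t_{1}^{k}t_{d})^{5}\bigr)
\]
of $\A^{1}\times\T^{d}$ is finite, \'etale and surjective, being an automorphism followed by the fifth power map of $\T^{d}$. Since $\rho^{*}F_{k}=t_{1}^{5k}(x^{5}-1-t_{2}^{5}-\cdots-t_{d}^{5})$, it restricts to a finite \'etale cover $Z\times\As\rightarrow X_{k}$, where
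\[
Z=\{x^{5}=1+t_{2}^{5}+\cdots+t_{d}^{5}\}\subset\A^{1}\times\T^{d-1}.
\]
So $X_{k}$ is $\As$-uniruled, and $\kappa(X_{k})=\kappa(Z)$ by (K1) and (K2).

Now $Z$ is the complement of $B=\{z_{1}\cdots z_{d}=0\}$ in the Fermat quintic $\overline{Z}=\{z_{0}^{5}=z_{1}^{5}+\cdots+z_{d}^{5}\}\subset\mathbb{P}^{d}$. The divisor $B$ has simple normal crossings, because each coordinate subspace of positive dimension cuts $\overline{Z}$ along a smooth Fermat hypersurface and no coordinate point lies on $\overline{Z}$. If $H$ denotes a hyperplane section, adjunction gives $K_{\overline{Z}}+B\sim(5-d-1)H+dH=4H$, which is ample. Thus $\kappa(Z)=d-1$.
\end{proof}

\section{Non-cancellation in every dimension $d\geq2$}

In view of Lemmas \ref{lem:units} and \ref{lem:kodaira}, the Theorem follows from the next two propositions.

\subsection{An isomorphism between the cylinders}

\begin{prop}\label{prop:cylinders}
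The varieties $X_{1}\times\As$ and $X_{2}\times\As$ are isomorphic.
\end{prop}

\begin{proof}
The map $(t_{1},s)\mapsto(a,b)=(s^{5}t_{1}^{2},s^{2}t_{1})$ is an automorphism of $\T^{2}$, with inverse $(a,b)\mapsto(a^{-2}b^{5},ab^{-2})$. Therefore
\[
\Psi:(x,t_{1},t_{2},\ldots,t_{d},s)\mapsto(sx,\;s^{5}t_{1}^{2},\;s^{5}t_{2},\ldots,s^{5}t_{d},\;s^{2}t_{1})
\]
is an automorphism of $\A^{1}\times\T^{d}\times\As$. As $\Psi^{*}F_{1}=s^{5}F_{2}$, it maps $X_{2}\times\As$ onto $X_{1}\times\As$.
\end{proof}

\subsection{A determinant which distinguishes the bases}

\begin{prop}\label{prop:bases}
The varieties $X_{1}$ and $X_{2}$ are not isomorphic.
\end{prop}

\begin{proof}
Suppose that $\Phi:X_{1}\rightarrow X_{2}$ is an isomorphism. It identifies the groups of units modulo constants. So by Lemma \ref{lem:units}, the functions $u_{i}=\Phi^{*}t_{i}$ are monomials whose exponents form a basis of $\Z^{d}$.

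By the same lemma, two points of $X_{k}$ lie in the same fiber of $\pi_{k}$ if and only if every unit takes the same value at both. Hence $\Phi$ maps the fibers of $\pi_{1}$ onto those of $\pi_{2}$. A fiber has one point if $x=0$ on it and five points otherwise, so $\Phi$ maps $\{x=0\}\subset X_{1}$ onto $\{x=0\}\subset X_{2}$. Being a coordinate on the open subset $X_{k}$ of $\A^{d}$, the function $x$ generates the ideal of its zero set. It follows that $\Phi^{*}x=ux$, where $u$ is a unit, that is, a monomial.

Pulling back the equation of $X_{2}$, we obtain on $X_{1}$ the identity
\begin{equation}\label{eq:key}
u_{1}^{2}+u_{2}+\cdots+u_{d}=u^{5}x^{5}=u^{5}t_{1}+u^{5}t_{2}+\cdots+u^{5}t_{d}.
\end{equation}
The $d$ monomials on the right have distinct exponents. By linear independence, the $d$ monomials on the left are the same ones, up to order. But the exponents on the left have determinant $\pm2$, whereas those on the right reduce modulo $5$ to the standard basis. Thus $2\equiv\pm1\pmod5$, a contradiction.
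\end{proof}

\section{Complements}

\subsection{Rulings}

The varieties $X_{k}$ are even $\As$-ruled, in the sense that they contain a dense open subset of the form $W\times\As$. Indeed, $\mathbb{G}_{m}$ acts on $X_{k}$ with weights $k,5,5k,\ldots,5k$ on $x,t_{1},t_{2},\ldots,t_{d}$. The invariant open subset $U=\{x\neq0\}$ carries a unit $v$ of weight $1$, namely $v=x$ if $k=1$ and $v=t_{1}x^{-2}$ if $k=2$. So the action induces an isomorphism $v^{-1}(1)\times\As\simeq U$.

\subsection{Covers of arbitrary degree}

For relatively prime integers $m\geq2$ and $k\geq1$, let
\[
X_{m,k}=\{x^{m}=t_{1}^{k}+t_{2}+\cdots+t_{d}\}\subset\A^{1}\times\T^{d}.
\]

\begin{prop}
Each $X_{m,k}$ is isomorphic to a principal open subset of $\A^{d}$, is $\As$-uniruled of Kodaira dimension $d-1$, and satisfies $X_{m,k}\times\As\simeq X_{m,1}\times\As$. Moreover, $X_{m,k}\simeq X_{m,\ell}$ if and only if $k\equiv\pm\ell\pmod m$.
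\end{prop}

\begin{proof}
We replace $5$ by $m$ in the previous arguments. In Lemma \ref{lem:units}, the polynomial $g$ is still irreducible: if $d\geq3$ then $-g$ is monic of degree one in $t_{2}$, and if $d=2$ then $g=x^{m}-t_{1}^{k}$ with $\gcd(m,k)=1$. In Lemma \ref{lem:kodaira}, we get $K_{\overline{Z}}+B\sim(m-1)H$, which is ample. In Proposition \ref{prop:cylinders}, we use the automorphism $(t_{1},s)\mapsto(s^{m}t_{1}^{k},s^{\beta}t_{1}^{\alpha})$ of $\T^{2}$, where $m\alpha-k\beta=1$.

Given an isomorphism $X_{m,k}\rightarrow X_{m,\ell}$, identity \eqref{eq:key} becomes
\[
u_{1}^{\ell}+u_{2}+\cdots+u_{d}=u^{m}(t_{1}^{k}+t_{2}+\cdots+t_{d}),
\]
and comparing determinants gives $k\equiv\pm\ell\pmod m$. Conversely, if $k+mr=\varepsilon\ell$ with $r\in\Z$ and $\varepsilon=\pm1$, then $(x,t_{1},t_{2},\ldots,t_{d})\mapsto(t_{1}^{r}x,t_{1}^{\varepsilon},t_{1}^{mr}t_{2},\ldots,t_{1}^{mr}t_{d})$ maps $X_{m,k}$ isomorphically onto $X_{m,\ell}$.
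\end{proof}

For an odd prime $m$, this yields $(m-1)/2$ pairwise non-isomorphic varieties as in the Theorem, all with the same $\As$-cylinder.

\end{document}
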